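# Prolongation algebras and zero-curvature representations of equations of the continuous Toda type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the matrix prolongation problem for $u_{tt}+\epsilon u_t=(e^u)_{xx}$, and then remove all restrictions on the order of the derivatives in the linear problem. For $\epsilon\neq0$, the prolongation algebra has a largest finite-dimensional quotient, of dimension eight. Every matrix zero-curvature representation, of any size and any order, is locally gauge equivalent to the image of one explicit pair with values in a six-dimensional nilpotent Lie algebra. For $\epsilon=0$, we give a basis of the infinite-dimensional algebra that governs the general matrix solution of the prolongation equations. This algebra is solvable, and the algebra conjectured by Alfinito, Profilo and Soliani is a proper quotient of it. Every matrix zero-curvature representation of the undamped equation can be made triangular near a generic point.

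## I. INTRODUCTION

The subject of this paper is the equation
$$u_{tt}+\epsilon u_t=(e^u)_{xx},\tag{1}$$
where $\epsilon$ is a real constant. It is the continuous Toda equation in 1+1 dimensions with a linear friction term.

Alfinito, Profilo and Soliani [1] applied the Wahlquist–Estabrook method [2] to Eq. (1), seeking solutions of the prolongation equations as power series in $e^u$. For $\epsilon\ne0$ they found a four-dimensional algebra. For $\epsilon=0$ they examined the first truncations of the series and conjectured the commutation relations of an infinite-dimensional algebra. They left open whether there is a loop structure of the kind met in soliton theory.

The analysis was carried over to power nonlinearities in [3]. The same prolongation equations, up to a sign, occur for the heavenly equation in 2+1 dimensions. Palese, Leo and Soliani [4] treated the solutions regular at $e^u=0$ by operator Bessel series and posed the construction of the algebra as an open problem. Palese and Winterroth [5] studied algebras attached to particular forms of the solution.

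These works restrict both the form of the linear problem and the class of solutions. A framework for linear problems of arbitrary order was developed by Igonin and by Igonin and Manno [6], with explicit results for equations of KdV, Krichever–Novikov and Landau–Lifshitz type. Marvan [7] classified the second-order evolution equations with an irreducible $sl_2$ representation. We know of no result of this kind for Eq. (1).

We prove the following.

1. For $\epsilon=0$, all matrix solutions of the prolongation equations come from one solvable algebra, for which we give a basis (Theorem 1). The conjecture of [1] is a corollary.
2. For $\epsilon\neq0$, the corresponding algebra has dimension eight (Theorem 2). The algebra of [1] is a quotient of it.
3. For $\epsilon\ne0$, the local gauge classes of *all* matrix zero-curvature representations correspond bijectively to the equivalence classes of representations of a six-dimensional nilpotent algebra (Theorem 3). Derivatives of any order and explicit dependence on $x,t$ are allowed.
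4. For $\epsilon=0$, all matrix zero-curvature representations are triangularizable near generic points (Theorem 4).

Thus Eq. (1) has no matrix Lax pair of the soliton type, for any value of $\epsilon$.

Section II gives the general solution of the linear prolongation equations. Sections III and IV determine the algebras for $\epsilon=0$ and $\epsilon\neq0$. Section V treats linear problems of arbitrary order, and Sec. VI contains comments. Three lemmas are proved in Appendices A–C.

## II. THE PROLONGATION EQUATIONS

Lie algebras and matrices are complex. Functions are smooth and depend on $x,t,u$ and finitely many derivatives of $u$. The operators $D_x,D_t$ are the total derivatives on Eq. (1). All considerations are local.

A *zero-curvature representation* (ZCR) is a pair of $n\times n$ matrix functions $F,G$ such that $\nabla_x=D_x+F$ and $\nabla_t=D_t+G$ commute:
$$D_tF-D_xG+[G,F]=0.\tag{2}$$
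A gauge transformation is given by an invertible matrix function $g$ and acts by
$$F\mapsto g^{-1}Fg+g^{-1}D_xg,\qquad G\mapsto g^{-1}Gg+g^{-1}D_tg.\tag{3}$$

Following [1], consider
$$F=Lu_t+M,\qquad G=Le^uu_x+P,\tag{4}$$
with $L$ constant and $M,P$ functions of $u$. Then Eq. (2) becomes
$$M_u=[L,P]+\epsilon L,\qquad P_u=e^u[L,M],\qquad [M,P]=0.\tag{5}$$
We shall also need the case in which $L,M,P$ depend on $x,t,u$. The coefficient of $u_t^2$ in (2) then gives $L_u=0$. The other terms say that the operators $L$, $\partial_x+M$, $\partial_t+P$ satisfy (5).

Put $z=e^u$, $\ell=\operatorname{ad}L$, $h_0=0$ and $h_k=1+\frac12+\dots+\frac1k$. For two further elements $X,T$, define
$$N=[L,T]+\epsilon L,\qquad X_j=\ell^jX,\qquad N_j=\ell^jN.\tag{6}$$
Termwise differentiation shows that the first two equations (5) are solved by
$$M=\sum_{k\ge0}\frac{z^k}{k!^2}\big(X_{2k}+(u-2h_k)N_{2k}\big),\tag{7}$$
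$$P=T+\sum_{k\ge1}\frac{z^k}{k!\,(k-1)!}\big(X_{2k-1}+(u-h_k-h_{k-1})N_{2k-1}\big).\tag{8}$$

Let $\mathcal L_\epsilon$ be the Lie algebra with generators $L,X,T$ whose relations are the coefficients of all monomials $u^iz^m$ in $[M,P]$. The power series of [1] are the special case $N=0$, with $a_0=X$ and $b_0=T$. Once the terms containing $N$ are included, no matrix solution is lost.

**Proposition 1.** *Every solution of (5) in a finite-dimensional Lie algebra is the image of (7), (8) under a homomorphism defined on $\mathcal L_\epsilon$. The same holds for the operators $L,\partial_x+M,\partial_t+P$ of a ZCR (4) depending on $x,t$. In that case $X\mapsto\partial_x+X^0(x,t)$ and $T\mapsto\partial_t+T^0(x,t)$, where $X^0,T^0$ are matrices.*

We prove the second statement; the first is proved in the same way without $x,t$. The series converge for all $u$, together with their derivatives in $x,t$. At fixed $x,t$, the first two equations (5) are linear ordinary differential equations for $M,P$.

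The value of the series at $u=u_0$ is an affine function of $(X^0,T^0)$. This function is injective: two series that agree at $u_0$ agree for all $u$, and $T^0,X^0$ are recovered as $u\to-\infty$. It is therefore bijective, and the given solution has the form (7), (8) with smooth $X^0,T^0$.

The remaining equation reads $C_0(z)+uC_1(z)+u^2C_2(z)=0$ with entire functions $C_i$. It holds on an interval, hence for all complex $u$. Shifting $u$ by multiples of $2\pi i$ gives $C_0=C_1=C_2=0$. These are the relations of $\mathcal L_\epsilon$. ∎

## III. THE CASE $\epsilon=0$

Put $Y_{ij}=[N_i,X_j]$.

**Theorem 1.** *The algebra $\mathcal L_0$ has the basis*
$$L,\quad T,\quad X_i,\ N_i\ \ (i\ge0),\quad Y_{ij}\ \ (0\le i\le j).$$
*One has $Y_{ij}=Y_{ji}$ and $[T,N_i]=[N_i,N_j]=0$. The brackets $[T,X_j]$ and $[X_i,X_j]$ are linear combinations of the $Y$'s, determined by Eqs. (9) and (11) below. Each $Y_{ij}$ commutes with all basis elements except $L$. In particular, $\mathcal L_0$ is solvable.*

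For the proof, note that $N_i=\ell^{i+1}T$. By the elimination theorem [8], the free Lie algebra on $L,X,T$ is the semidirect product of $\mathbb CL$ and the free Lie algebra on the space $\mathcal V$ with basis $T,N_i,X_i$. All our relations lie in $\Lambda^2\mathcal V$. Hence
$$\mathcal L_0=\mathbb CL\ltimes\mathfrak m,\qquad \mathfrak m=\mathfrak m_1\oplus\mathfrak m_2\oplus\cdots,$$
where $\mathfrak m$ is generated by $\mathfrak m_1=\mathcal V$. The space $\mathfrak m_2$ is the quotient of $\Lambda^2\mathcal V$ by the $\mathbb C[\ell]$-module generated by the relations.

The relations of order $z^0$ are $[T,X]=[T,N]=0$. Their images under $\ell^j$ are
$$[T,X_j]=-\sum_{i=1}^j\binom ji[N_{i-1},X_{j-i}]\tag{9}$$
and the same equations with $N$ in place of $X$. These serve exactly to eliminate the brackets containing $T$.

Represent $[N_i,X_j]$ by the monomial $p^iq^j$. Represent $[N_i,N_j]$ and $[X_i,X_j]$, in two further copies of $\mathbb C[p,q]$, by $p^iq^j-q^ip^j$. The brackets of types $NN$, $NX$, $XX$ then form the space
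$$\mathcal A\oplus(\mathcal A\oplus\mathcal S)\oplus\mathcal A,$$
where $\mathcal A$ and $\mathcal S$ are the antisymmetric and symmetric polynomials. The operator $\ell$ acts as multiplication by $p+q$.

For $m\ge1$, the coefficients of $u^2z^m$, $uz^m$ and $z^m$ in $[M,P]$ have the forms $(\Delta_m,0,0)$, $(*,\Delta_m,0)$ and $(*,*,\Delta_m)$, where
$$\Delta_m=\sum_{\substack{k+j=m\\ k\ge0,\ j\ge1}}\frac{p^{2k}q^{2j-1}-q^{2k}p^{2j-1}}{k!^2\,j!\,(j-1)!}.\tag{10}$$

Now $\mathcal A$ is a free $\mathbb C[p+q]$-module with basis $(q-p)^{2m-1}$, $m\geq1$. The polynomial $\Delta_m$ is homogeneous of degree $2m-1$, and $\Delta_m(-1,1)>0$. So the $\Delta_m$ are obtained from this basis by a triangular substitution with nonzero constant diagonal, and they are a basis too.

It follows that the relations span a complement to $\mathcal S$. Thus $\mathfrak m_2\cong\mathcal S$, and the first two families of relations give $[N_i,N_j]=0$ and $Y_{ij}=Y_{ji}$. The third family reads
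$$\sum_{\substack{k+j=m\\ k\ge0,\ j\ge1}}\frac{[X_{2k},X_{2j-1}]+(h_j+h_{j-1}-2h_k)Y_{2k,2j-1}}{k!^2\,j!\,(j-1)!}=\frac{[T,X_{2m}]}{m!^2}.\tag{11}$$
Together with its images under powers of $\ell$, it determines every $[X_i,X_j]$. For example, $[X_0,X_1]=-4Y_{01}$.

The proof is completed by the following lemma, established in Appendix A.

**Lemma 1.** $\mathfrak m_3=0$. ∎

The ideal generated by $N$ is spanned by the $N_i$ and the $Y_{ij}$. Passing to the quotient, we obtain the conjecture of [1] without truncating the series.

**Corollary.** *The algebra of power series solutions $M=\sum a_kz^k$, $P=\sum b_kz^k$ has the basis $L,a_k,b_k$ $(k\geq0)$. All the $a_j$ and $b_k$ commute with one another, and $[L,a_{k}]=(k+1)b_{k+1}$, $[L,b_k]=ka_k$.*

## IV. THE CASE $\epsilon\ne0$

Rescaling $x$ and $t$ by $\epsilon$, and likewise $X$ and $T$, we may take $\epsilon=1$.

**Theorem 2.** *The algebra $\mathcal L_1$ has dimension eight. In a basis $T,X,N,K,E,U,V,W$ its nonzero brackets are*
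$$\begin{gathered}
{}[T,E]=E,\quad [T,U]=U,\quad [T,V]=V,\quad [T,W]=W,\\
[N,X]=K,\quad [N,E]=U,\quad [X,E]=V,\\
[N,V]=W,\quad [X,U]=-W,\quad [X,V]=[K,E]=2W.
\end{gathered}\tag{12}$$
*The series (7), (8) terminate:*
$$L=N+E,\qquad M=X+uN-3e^uW,\qquad P=T+e^u\big(K-V-(u-1)U\big).\tag{13}$$

To prove this, start from the relations of order $z^0$, which are $[T,X]=[T,N]=0$. Put $E=L-N=[T,L]$, so that $[T,E]=E$. Define $K=[N,X]$, $U=[N,E]$, $V=[X,E]$ and $W=[N,V]$.

The relation of order $z$ is
$$[X+uN,\ X_1+(u-1)N_1]=[T,\ X_2+(u-2)N_2],\tag{14}$$
in which
$$X_1=K-V,\qquad X_2=[N,K]-[K,E]-W-[E,V],$$
$$N_1=-U,\qquad N_2=-[N,U]-[E,U].$$
Separate (14) according to the eigenvalues of $\operatorname{ad}T$ and the powers of $u$.

* The eigenvalue 0 gives $[X,K]=[N,K]=0$.
* The eigenvalue 1 gives $[N,U]=0$, $[X,U]=-W$ and $[X,V]=[K,E]$.
* The eigenvalue 2 gives $[E,U]=[E,V]=0$.

The Jacobi identity yields $[K,E]=[N,V]-[X,U]=2W$. Since $K$ commutes with $N$ and $X$, it also yields
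$$2[N,W]=[K,U]=-[N,W],\qquad 2[X,W]=[K,V]=2[N,W]-[X,W].$$
Hence all these brackets vanish, and so does $[K,W]$.

The span $\mathfrak a$ of $E,U,V,W$ is therefore a module over the span of $T,X,N,K$, generated by $E$. Applying $\operatorname{ad}X$ to $[E,V]=0$ gives $[E,W]=0$. The elements of $\mathfrak a$ that commute with $\mathfrak a$ form a submodule containing $E$, so $\mathfrak a$ is abelian. Thus the eight elements span $\mathcal L_1$ and obey (12).

Conversely, (12) defines a Lie algebra, namely a semidirect product with the abelian ideal $\mathfrak a$. Taking $L=N+E$ in it, we find $X_2=-3W$ and $N_2=X_3=0$, which gives (13). Finally,
$$[M,P]=e^u\big(-2W+(u-1)W-uW+3W\big)=0.$$
So there are no further relations. ∎

Setting $N=K=U=W=0$ gives the four-dimensional algebra of [1].

One can also define a prolongation algebra $\mathcal W_\epsilon$ by expanding (5) in formal powers of $u$. Its generators are $L$ and $P_\pm=P(0)\pm M(0)$, and its relations are the Taylor coefficients of $[M,P]$. Its size does not distinguish the damped equation from the undamped one.

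**Proposition 2.** *For every $\epsilon$, the elements $L$ and $P_+$ generate a free Lie subalgebra of $\mathcal W_\epsilon$. For $\epsilon\ne0$, the algebra $\mathcal L_\epsilon$ is the largest finite-dimensional quotient of $\mathcal W_\epsilon$.*

Indeed, the coefficient of $u^j$ in $[M,P]$ consists of brackets of at most $j+2$ generators. Its part of length $j+2$ is the coefficient of $u^j$ in $\frac12[e^{u\ell}P_+,e^{-u\ell}P_-]$. Order associative words by length and then lexicographically, with $P_+>L>P_-$. The leading word is $P_+L^jP_-$, with coefficient $(-2)^j/(2\,j!)$.

These leading words do not overlap or contain one another. By the diamond lemma [9], the words containing none of them are a basis of the enveloping algebra. They include all words in $L,P_+$, which proves the first statement.

For the second, the subalgebra of $\mathcal L_\epsilon$ generated by $L,M(0),P(0)$ contains all Taylor coefficients of (13), hence $X$ and $T$. So $\mathcal L_\epsilon$ is a quotient of $\mathcal W_\epsilon$. In any finite-dimensional quotient the Taylor series converge, since they solve a linear analytic system, and Proposition 1 applies. ∎

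## V. LINEAR PROBLEMS OF ARBITRARY ORDER

### A. Reduction of the order

Put $c=e^{u/2}$ and $D_\pm=D_t\pm cD_x$, and define
$$r=D_-u,\qquad s=D_+u,\qquad r_k=D_-^kr,\qquad s_k=D_+^ks,\qquad\theta=\tfrac14(r+s).\tag{15}$$
The functions $x,t,u,r_k,s_k$ $(k\ge0)$ are coordinates on the infinite prolongation of Eq. (1). We write $\partial_k=\partial/\partial r_k$. A function has *$r$-order at most $k$* if it is independent of $r_j$ for $j>k$, and similarly for $s$. The reflection $x\to-x$ interchanges $r$ with $s$ and $D_+$ with $D_-$.

A direct calculation gives $c_x=(s-r)/4$ and
$$[D_+,D_-]=\theta(D_--D_+),\qquad D_+r=\tfrac14r(r-s)-\tfrac\epsilon2(r+s).\tag{16}$$
The functions $R_k=D_+r_k$ therefore satisfy
$$R_{k+1}=D_-R_k+\theta(r_{k+1}-R_k).\tag{17}$$
So $R_k$ depends only on $s,r_0,\dots,r_k$, is affine in $r_k$ for $k\ge1$, and has
$$\kappa_k:=\partial_kR_k=\tfrac12r-\tfrac14s-\tfrac12\epsilon+k\theta.\tag{18}$$
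For a function $\phi$ of $r$-order at most $k$, this gives
$$\partial_kD_+\phi=(D_++\kappa_k)\,\partial_k\phi.\tag{19}$$

Given a ZCR, put $A=G+cF$, $B=G-cF$ and $\nabla_+=D_++A$. Equation (2) becomes
$$D_+B-D_-A+[A,B]=\theta(B-A).\tag{20}$$
Let $B$ have $r$-order at most $k\geq0$, and let $A$ have $s$-order at most $m\geq0$. Inspection of the highest derivatives in (20) shows that $A$ has $r$-order at most $k-1$ and $B$ has $s$-order at most $m-1$.

Suppose that $k\ge1$, or that $k=m=0$. Then $D_-A$ is affine in $r_k$. Applying $\partial_k^2$ to (20), we find that $a=\partial_k^2B$ satisfies
$$D_+a+[A,a]=(\theta-2\kappa_k)\,a.\tag{21}$$
For $k=0$, an extra term $\frac12\partial_0B$ occurs on both sides and cancels.

If $a=0$ and $k\ge1$, solve $\partial_{k-1}g=-(\partial_kB)g$ with $g=I$ on a hyperplane $r_{k-1}=\text{const}$. The gauge transformation $g$ lowers $k$ and does not raise $m$. The reflected procedure lowers $m$. Gauge transformations of this type are those used in [6].

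Suppose we reach $k=m=0$ with $B$ affine in $r$ and $A$ affine in $s$. A solution $g(x,t,u)$ of $g_u=-\frac12(A_s+B_r)g$ then makes $A_s=-B_r$. Writing this common value as $cL$, we arrive at the form (4).

Hence *a ZCR is gauge equivalent to one of the form (4), provided that $a$ and its reflected counterpart vanish at each step.* All these transformations can be taken with $\det g=1$ if the ZCR is traceless.

### B. The damped equation

Let $\alpha,\beta,w$ be real constants. We say that a vector function $a$ has *weight* $w$ with respect to a ZCR if
$$\nabla_+a=\big(\tfrac w4r+\alpha s+\beta\big)a.\tag{22}$$
Equation (21) says that $\partial_k^2B$ has weight $-(2k+3)$ with respect to the adjoint ZCR. The next lemma is proved in Appendix B.

**Lemma 2.** *If $\epsilon\ne0$, every vector function of nonzero weight vanishes.*

Take $\epsilon=1$. Let $\mathfrak n\subset\mathcal L_1$ be the ideal with basis $N,K,E,V,U,W$. Its nonzero brackets are
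$$[N,E]=U,\qquad [N,V]=W,\qquad [K,E]=2W.\tag{23}$$
Consider the $\mathfrak n$-valued pair
$$\begin{aligned}
F&=u_t\tilde L+u(N-xK)-3e^{t+u}W,\\
G&=e^u\big(u_x\tilde L+K\big)-e^{t+u}\big(V+(u-1)U+(3-u)xW\big),
\end{aligned}\tag{24}$$
where $\tilde L=N-xK+e^t(E+xV+x^2W)$.

**Theorem 3.** *The pair (24) satisfies (2). Near any point, every matrix ZCR of $u_{tt}+u_t=(e^u)_{xx}$ is gauge equivalent to the image of (24) under a representation of $\mathfrak n$. Two representations give gauge equivalent ZCRs if and only if they are equivalent.*

To prove the first statement, apply the automorphism $\exp(x\operatorname{ad}X+t\operatorname{ad}T)$ to (13). On the transformed elements of $\mathfrak n$, the operators $\partial_x,\partial_t$ act as $\operatorname{ad}X,\operatorname{ad}T$. We may therefore replace $X,T$ by $\partial_x,\partial_t$ and still have a solution of (5). The pair (4) for this solution is (24).

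Now take any ZCR. By Lemma 2 and Sec. V A, it can be brought to the form (4). By Proposition 1 it then comes from a homomorphism defined on $\mathcal L_1$. The images of $X$ and $T$ commute, so a gauge transformation $g(x,t)$ turns them into $\partial_x$ and $\partial_t$.

The ideal $\mathfrak n$ is generated by $L$ and is therefore mapped to matrix functions. Their values at $(x,t)$ define a representation $\pi_{x,t}$ of $\mathfrak n$, with
$$\partial_x\pi_{x,t}=\pi_{x,t}\circ\operatorname{ad}X,\qquad \partial_t\pi_{x,t}=\pi_{x,t}\circ\operatorname{ad}T.$$
Thus $\pi_{x,t}=\pi\circ\exp(x\operatorname{ad}X+t\operatorname{ad}T)$ for a fixed representation $\pi$, and the ZCR is the image of (24) under $\pi$.

Finally, suppose that $g$ transforms one such image $(F,G)$ into another, $(F',G')$. The highest derivatives in $D_+g=gA'-Ag$ and $D_-g=gB'-Bg$ show that $g=g(x,t,u)$. In $D_xg=gF'-Fg$, the coefficient of $u_x$ gives $g_u=0$. The independence of $1,u,e^u,u_t$ then gives $g_x=0$ and $g\tilde L'=\tilde Lg$. Likewise $D_tg=gG'-Gg$ gives $g_t=0$. So the constant matrix $g$ intertwines the images of $N,K,E,V$, and these elements generate $\mathfrak n$. The converse is immediate. ∎

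For $n=1$, the theorem says that the local conservation laws of all orders form a four-dimensional space. Their multipliers are spanned by $1,x,e^{\epsilon t},xe^{\epsilon t}$.

### C. The undamped equation

For $\epsilon=0$, Lemma 2 fails, because (16) gives $D_+r=-c_xr$, so that $r$ has weight 1. We use instead the following fact, proved in Appendix C.

**Lemma 3.** *If $\epsilon=0$, every scalar solution of $D_+I=0$ is locally constant on the set $rs\ne0$.*

**Theorem 4.** *Every matrix ZCR of $u_{tt}=(e^u)_{xx}$ is gauge equivalent to an upper triangular one near each point of a dense open subset of its domain.*

We argue by induction on $n$, the case $n=1$ being trivial. It suffices to find, in any open set, an open subset on which the conclusion holds. The scalar part of a ZCR is itself a ZCR and can be subtracted, so we assume $F,G$ traceless. Carry out the reduction of Sec. V A. There are two possibilities.

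*(i) The reduction reaches the form (4).* As before, we obtain a homomorphism defined on $\mathcal L_0$ with $X\mapsto\partial_x$ and $T\mapsto\partial_t$. The ideal spanned by $L,N_i,X_{i+1},Y_{ij}$ is mapped to matrix functions of $x,t$. By Theorem 1, their values at a fixed point form a solvable algebra $\mathfrak s$.

Since $\mathfrak m_3=0$, all third derivatives of these functions vanish. They are therefore polynomials with coefficients in $\mathfrak s$. Hence $F,G$ take values in $\mathfrak s$, and Lie's theorem makes them triangular.

*(ii) At some step $a\not\equiv0$, possibly after reflection.* Work on an open set where $a\ne0$ and $rs\ne0$, and let $\nabla$ act on matrices by the adjoint action. Multiplying $a$ by $r^{2k+3}$ and a suitable power of $e^u$, we obtain a traceless matrix $a\ne0$ with $\nabla_+a=0$.

The operator $\delta=r^{-1}\nabla_x$ commutes with $\nabla_+$. On a smaller open set there is a $j$ such that $a,\dots,\delta^{j-1}a$ are pointwise independent and $\delta^ja$ is a combination of them. The coefficients of this combination are annihilated by $D_+$, so they are constant by Lemma 3. Hence $\delta$ has an eigenvector $b$ in the constant span of these matrices:
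$$\nabla_+b=0,\qquad\nabla_xb=\mu r\,b,\qquad\operatorname{tr}b=0,\qquad b\ne0.$$

By Lemma 3 again, every $\operatorname{tr}b^i$ is constant. If $\mu\ne0$, the identity $D_x\operatorname{tr}b^i=i\mu r\operatorname{tr}b^i$ shows that $b$ is nilpotent. If $\mu=0$, subtract from $b$ one of its constant eigenvalues.

In both cases we obtain a nonzero singular matrix whose covariant derivatives are scalar multiples of itself. Where its rank is constant, its kernel is a proper nonzero subbundle preserved by $\nabla_x$ and $\nabla_t$. In an adapted frame the ZCR is block triangular, and the induction hypothesis applies to the diagonal blocks. ∎

## VI. CONCLUSIONS

The power series of [1] omit the solutions of (5) that are logarithmic in $z$. Including them gives the algebras of Theorems 1 and 2, which account for every matrix solution. Both are solvable. By Theorems 3 and 4, neither higher derivatives nor explicit dependence on $x,t$ can produce an irreducible Lax pair of size greater than one. The loop structure asked about in [1] therefore has no realization by a matrix linear problem.

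Friction does not make the formal prolongation algebra finite-dimensional, as Proposition 2 shows. What it does is reduce the whole collection of matrix linear problems to the single pair (24).

This is an effect of second order in $\epsilon$. The substitution $\tilde u=u+2\epsilon t$, $\tilde t=(1-e^{-\epsilon t})/\epsilon$ maps $u_{tt}+\epsilon u_t+2\epsilon^2=(e^u)_{xx}$ to the undamped equation. Accordingly, the obstructions found in Appendix B carry the factor $\epsilon^2$.

Theorems 3 and 4 concern finite matrices. They do not conflict with the integrability of the undamped equation by the hodograph method and by dispersionless Lax representations [10]. Two questions remain open: a list of all triangular ZCRs of higher order for $\epsilon=0$, and the classification of nonlinear pseudopotentials that are not of the form (7), (8).

## APPENDIX A: PROOF OF LEMMA 1

Assign degree 1 to $L$ and $T$, and degree 2 to $X$. The relations of $\mathcal L_0$ are homogeneous.

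Suppose that $\mathfrak m_3\ne0$, and let $d$ be its lowest degree. Choose a nonzero linear form $\lambda$ on $\mathfrak m_3$ that vanishes in all other degrees. Then $\lambda\circ\ell=0$ on $\mathfrak m_3$. We work modulo elements of degree greater than $d$, so that $\ell$ is nilpotent and $M,P$ are polynomials in $u,z$. For elements of $\mathcal V$, write
$$\langle v_1,v_2,v_3\rangle=\lambda([v_1,[v_2,v_3]]).$$

**A constant of motion.** Let $k_1,k_2,k_3$ be nonzero numbers with sum zero. Then
$$\langle(k_1+\ell)v_1,v_2,v_3\rangle+\langle v_1,(k_2+\ell)v_2,v_3\rangle+\langle v_1,v_2,(k_3+\ell)v_3\rangle=0.\tag{A1}$$
Let $f_i(u),g_i(u)$ be any scalar solutions of $f_i'=k_ig_i$, $g_i'=k_izf_i$, and put
$$\sigma_i=g_iM+f_iP,\qquad\tau_i=zf_iM+g_iP,\qquad y_i=(k_i+\ell)^{-1}\sigma_i.$$
By (5), we have $\sigma_i'=(k_i+\ell)\tau_i$ and $y_i'=\tau_i$, and all the $\sigma_i,\tau_j$ commute with one another. Using (A1), we find
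$$\langle y_1,\sigma_2,y_3\rangle'=\langle\tau_1,\sigma_2,y_3\rangle-\langle\sigma_1,\tau_2,y_3\rangle.$$
Add the same identity with the indices 1 and 2 exchanged. By the Jacobi identity the right side becomes $\lambda([[\tau_1,\sigma_2]+[\tau_2,\sigma_1],y_3])=0$. Hence
$$Q=\langle y_1,\sigma_2,y_3\rangle+\langle y_2,\sigma_1,y_3\rangle\tag{A2}$$
is independent of $u$.

**The constant is zero.** Put $\varphi_i^\pm=f_i\pm g_i/c$, where $c=e^{u/2}$. These functions obey
$$(\varphi_i^\pm)'=\big(\pm k_ic-\tfrac14\big)\varphi_i^\pm+\tfrac14\varphi_i^\mp.$$
Write $Q=\sum_\nu Q_\nu\,\varphi_1^{\nu_1}\varphi_2^{\nu_2}\varphi_3^{\nu_3}$, with $\nu\in\{\pm1\}^3$. The $Q_\nu$ are polynomials in $u$ and $c$. Since the values of $\varphi_i^\pm$ at a point are arbitrary, $Q'=0$ gives
$$Q_\nu'+\big(c\,\nu\cdot k-\tfrac34\big)Q_\nu+\tfrac14\sum_{\nu'}Q_{\nu'}=0,\tag{A3}$$
where $\nu'$ runs over the triples differing from $\nu$ in one place.

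Suppose that some $Q_\nu$ is nonzero, and let $c^m$ be the highest power of $c$ occurring in any of them. We have $\nu\cdot k=0$ only for $\nu=\pm(1,1,1)$. The coefficient of $c^{m+1}$ in (A3) shows that $c^m$ occurs only for these two triples. They differ in three places, so for each of them the coefficient $q(u)$ of $c^m$ satisfies
$$q'+\big(\tfrac m2-\tfrac34\big)q=0.$$
As $m$ is an integer, this has no nonzero polynomial solution. Therefore all $Q_\nu$ vanish.

**Conclusion.** Fix $u$. Choosing the values of $f_i,g_i$ freely, we obtain
$$\langle(k_1+\ell)^{-1}v_1,v_2,(k_3+\ell)^{-1}v_3\rangle+\langle(k_2+\ell)^{-1}v_2,v_1,(k_3+\ell)^{-1}v_3\rangle=0$$
for all $v_1,v_2,v_3\in\{M(u),P(u)\}$. For fixed $k_3$, the first term is a polynomial in $1/k_1$ without constant term, and the second is such a polynomial in $1/(k_1+k_3)$. Each must therefore vanish.

Expanding the first term gives $\langle\ell^iv_1,v_2,\ell^jv_3\rangle=0$ for all $i,j$. Since $\lambda\circ\ell=0$, powers of $\ell$ may also be inserted in the middle argument. Finally, $M(u)\equiv X$ and $P(u)\equiv T$ modulo $\ell\mathcal V$, and $\ell$ is nilpotent. So $M(u),P(u)$ generate the truncated space $\mathcal V$ over $\mathbb C[\ell]$. Hence $\lambda=0$, a contradiction. ∎

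## APPENDIX B: PROOF OF LEMMA 2

Here $\epsilon\ne0$, "order" means $r$-order, and open sets are shrunk when necessary. Differentiation with respect to the highest derivative is used as in the theory of characteristic integrals [11].

We first treat scalar functions, with $\nabla_+=D_+$. A nonzero scalar solution of (22) with $w\ne0$ will be called a *relative invariant*. We also consider the equations
$$D_+\gamma=j\theta\gamma+r_j+h\qquad(j=1,2),\tag{B1}$$
$$D_+\chi+\kappa_0\chi=1,\tag{B2}$$
where $h$ is any real function of order less than $j$. All these equations are real, so solutions may be taken real.

Scalar solutions of (22) and (B2) are independent of all the $s_i$. Otherwise $D_+$ would produce an $s_{i+1}$ that nothing could cancel.

**Step 1: low orders.** Put $\zeta=e^{u/4}$ and $y=\zeta(r+2\epsilon)$. By (16),
$$D_+y=f:=\tfrac14\zeta^{-1}y^2-\tfrac32\epsilon y+2\epsilon^2\zeta,\qquad\kappa_0=f_y-\tfrac14s.$$
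On functions of $x,t,u,y$ we have $D_+=s\partial_u+\partial_t+\zeta^2\partial_x+f\partial_y$.

(a) *There is no relative invariant $\phi$ of order at most 0.* Multiplying by $e^{-\alpha u}$, we may take $\alpha=0$ in (22). The coefficient of $s$ gives $\phi_u=0$. The coefficient of $\zeta$ then gives $\epsilon^2\phi_y=0$, and that of $\zeta^{-1}$ gives $wy\phi=0$.

(b) *Equation (B2) has no solution of order at most 0.* For $\chi=\zeta\tilde\chi$ it reads $D_+\tilde\chi+f_y\tilde\chi=\zeta^{-1}$. The same three coefficients give $\tilde\chi_u=0$, $\tilde\chi_y=0$ and $y\tilde\chi=2$, which is impossible.

(c) *No hypersurface $r_1=\psi(x,t,u,r)$ is invariant under $D_+$.* Replace $r_1$ by the coordinate $\eta=\zeta D_xy=(f-D_-y)/(2\zeta)$, which is affine in $r_1$ and independent of the $s_i$. It satisfies
$$D_+\eta=\big(f_y+\tfrac14r\big)\eta+\tfrac1{32}(s-r)\big(8\epsilon^2-\zeta^{-2}y^2\big).$$
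If $\eta=\Psi(x,t,u,y)$ is invariant, the coefficient of $s$ gives
$$\Psi=\tfrac14\epsilon^2u+\tfrac1{16}\zeta^{-2}y^2+\Psi_0(x,t,y).$$
The remaining terms of the equation form a Laurent polynomial in $\zeta$ with coefficients depending on $x,t,y$, except for the term $\frac14\epsilon^2u\,\big(\frac34\zeta^{-1}y-2\epsilon\big)$. This term cannot cancel.

**Step 2.** *Let $k\ge1$. If there is no relative invariant of order at most $k$, then (B1) has no solution of order at most $k$.*

Let $\gamma$ be such a solution. If its order is at most $i$, where $j<i\le k$, then (19) shows that $\partial_i\gamma$ has weight $j-i-2\neq0$, so it vanishes. Hence $\gamma$ has order at most $j$. By (19), $\chi=\partial_j\gamma$ solves (B2).

If $\chi$ has order at most $i$, where $1\le i\le k$, then $\partial_i\chi$ has weight $-(i+4)$ and vanishes. So $\chi$ has order at most 0, contrary to (b).

**Step 3.** *There are no relative invariants.*

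Let $\phi$ be one of least order $k$. By (a), $k\ge1$, and we may assume that $\phi$ and $\partial_k\phi$ are nowhere zero. By (19), the functions $\omega=\phi/\partial_k\phi$ and $I=\partial_k\omega$ satisfy $D_+\omega=\kappa_k\omega$ and $D_+I=0$. Moreover $I\not\equiv0$, since otherwise $\omega$ would be a relative invariant of lower order.

If $\partial_kI\not\equiv0$, solve the equation of a level set of $I$ for $r_k$, obtaining $r_k=\psi$. If $\partial_kI\equiv0$, write $\omega/I=r_k-\psi$. In either case $\psi$ depends only on $x,t,u,r_0,\dots,r_{k-1}$ and, since $R_k$ is affine in $r_k$,
$$D_+(r_k-\psi)=\kappa_k(r_k-\psi).\tag{B3}$$

For $k=1$ this contradicts (c). For $k\ge2$, apply $\partial_{k-1}$ to (B3):
$$D_+(\partial_{k-1}\psi)=\theta\,\partial_{k-1}\psi+\mu_k,\qquad\mu_k=\partial_{k-1}R_k.$$
Equation (17) gives $\mu_{i+1}=\mu_i+D_-\kappa_i-\theta\kappa_i$ for $i\geq1$. Modulo functions of order 0, we have $\mu_1\equiv\frac34r_1$ and $D_-\kappa_i\equiv\frac{i+2}4r_1$. Thus $\mu_k$ is a positive multiple of $r_1$ plus a function of order 0. A constant multiple of $\partial_{k-1}\psi$ then solves (B1) with $j=1$ and has order at most $k-1$. This contradicts Step 2.

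**Step 4.** By Steps 2 and 3, Eq. (B1) has no solutions at all. Since $D_x=(D_+-D_-)/(2c)$, the function $c^jD_x^{j+1}c$ is a nonzero constant multiple of $r_j$ plus terms of lower order. It follows that
$$D_+g+jc_xg=D_x^{j+1}c\qquad(j=1,2)\tag{B4}$$
has no solutions either, because a constant multiple of $c^jg$ would solve (B1).

**Step 5: vector functions.** The idea of this step is the classical one that the first two coefficients of a linear ordinary differential equation transform like an affine and a projective connection [12].

Let $a\not\equiv0$ have weight $w\ne0$. Multiplying by an exponential in $u$ and $t$, we may assume $\nabla_+a=-wc_xa$. Put $a_j=\nabla_x^ja$. From $[\nabla_+,\nabla_x]=-c_x\nabla_x$ we obtain
$$\nabla_+a_j=-\sum_{i=0}^je_{j,i}\,(D_x^{i+1}c)\,a_{j-i},\qquad e_{j,i}=w\binom ji+\binom j{i+1}.$$

On some open set there is a $k\geq1$ such that $a_0,\dots,a_{k-1}$ are pointwise independent and
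$$a_k=g_1a_{k-1}+g_2a_{k-2}+\dots+g_ka_0.$$
Apply $\nabla_+$ to this relation. The coefficient of $a_{k-1}$ gives
$$D_+g_1+c_xg_1=-e_{k,1}\,c_{xx}.$$
By Step 4, $e_{k,1}=k\big(w+\frac{k-1}2\big)=0$. In particular $k\ge2$, and by Step 3, $g_1=0$. The coefficient of $a_{k-2}$ now gives
$$D_+g_2+2c_xg_2=-e_{k,2}\,c_{xxx},\qquad e_{k,2}=-\frac{k(k^2-1)}{12}\ne0.$$
This contradicts Step 4. ∎

## APPENDIX C: PROOF OF LEMMA 3

Let $\epsilon=0$ and $rs\neq0$. We use the hodograph derivatives
$$\mathcal D=\frac2{cr}D_-,\qquad\bar{\mathcal D}=\frac2{cs}D_+.$$
Since $D_+(cr)=\theta cr$ and $D_-(cs)=\theta cs$, Eq. (16) shows that they commute. Also $\mathcal Dc=\bar{\mathcal D}c=1$.

Put $t_j=\mathcal D^jt$. From $t_1=2/(cr)$ we get $2c\bar{\mathcal D}t_1+\bar{\mathcal D}t_0+t_1=0$. Applying $\mathcal D^j$ gives
$$2c\,\bar{\mathcal D}t_{j+1}+(2j+1)\bar{\mathcal D}t_j+t_{j+1}=0.\tag{C1}$$

A solution of $D_+I=0$ is independent of the $s_i$. It is therefore a function of $c$ and finitely many of the coordinates $\xi_{-1}=x/c$ and $\xi_j=c^jt_j$ $(j\geq0)$. Let a dot denote $c\bar{\mathcal D}$, and put $\omega=2/s$. Then $\dot c=c$, $\dot\xi_{-1}=\omega-\xi_{-1}$, $\dot\xi_0=\omega$, and (C1) becomes
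$$\dot\xi_{j+1}-\big(j+\tfrac12\big)\xi_{j+1}=-\big(j+\tfrac12\big)\big(\dot\xi_j-j\xi_j\big).$$
Thus $\dot\xi=\Lambda\xi+\omega b$, with a constant matrix $\Lambda$ and a constant vector $b$.

The components of $\Xi(\nu)=(\nu-\Lambda)^{-1}b$ are
$$\Xi_{-1}=\frac1{\nu+1},\qquad\Xi_0=\frac1\nu,\qquad\Xi_{j+1}=-\frac{(j+\frac12)(\nu-j)}{\nu-j-\frac12}\,\Xi_j.$$
Each has a pole that the preceding ones lack, so they are linearly independent. Hence the vectors $\Lambda^ib$ span the whole space. This is Kalman's rank condition from control theory.

Since $\omega$ is an independent variable, $I$ is annihilated both by $b\cdot\partial_\xi$ and by $c\partial_c+(\Lambda\xi)\cdot\partial_\xi$. Taking commutators, we see that it is annihilated by every $(\Lambda^ib)\cdot\partial_\xi$. So $I$ is independent of $\xi$, and then also of $c$. ∎
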